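# A Square-Root Law for Rewriting Flash Memories

Claude

*Autonomous unpublished manuscript*

*Abstract*— The level of a flash-memory cell can be raised at will, but it can be lowered only by erasing a whole block, and erasures wear the memory out. A *floating code* stores $k$ symbols in $n$ cells with $q$ levels so that any $t$ overwrites of single symbols need no erasure. We study these codes in the regime where storage devices operate: the symbols are long pages and the memory is nearly full. In the schemes known so far, the redundancy per cell then grows linearly with $t/k$. We show that the optimal redundancy is $\Theta(t^2/k^2)$, uniformly in $q$, and that for binary cells it is asymptotic to $t^2/2k^2$ nats. To this end, we introduce codes in which an overwritten value leaves no trace in the cells, although no level ever goes down. We then turn to memories with many blocks, a fraction $\varepsilon$ of whose capacity is spare. Under uniformly random writes, garbage collection erases about $1/(2\varepsilon)$ pages for every page written. We determine the optimum over all coding schemes as $\varepsilon\to0$, including the leading constant for every $q$. For binary cells it is $(1+o(1))\sqrt{\ln 2/(24\varepsilon)}$.

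## I. Introduction

A flash memory is divided into **blocks** of **cells**, and each cell holds one of the levels $0,1,\ldots,q-1$. A single cell can be programmed to a higher level, but the only way back is a **block erasure**. Since a block survives a limited number of erasures, the lifetime of the memory depends on how much rewriting can be done between them.

**Floating codes** were introduced for this purpose by Jiang, Bohossian, and Bruck [8], extending the write-once memory (WOM) codes of Rivest and Shamir [13]. Such a code stores $k$ symbols from an alphabet of size $\ell$, and each *write* replaces one symbol. For $\ell=2$ and $n\geqslant k^2$, Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi [12] turn all but $O(\max\{q,\log k\}\,k\log k)$ of the $n(q-1)$ level transitions into writes. They conclude by considering two further regimes: larger alphabets and constant rate. The trajectory codes of [9] handle arbitrary alphabets, and are analyzed for this purpose at rates up to $1/16$ bit per cell.

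A storage device lies at the far end of both regimes. Its symbols are **pages** of many thousands of bits, and most of its capacity holds data. We therefore measure a code by its **redundancy**, in nats per cell,

$$\rho=\ln q-\frac{k\ln\ell}{n}.$$

The spare fraction of the capacity is $\varepsilon=\rho/\ln q$.

What is the least redundancy $\rho_q(k,t)$ with which a block holding $k$ long pages can guarantee $t$ writes? Setting aside $t$ blank pages gives $\varepsilon\approx t/k$. WOM codes make it possible to reuse the cells of an obsolete page [11], [14]. However, about half the cells of a full binary page are already at level 1, so only about half of its capacity can be recovered in this way. To our knowledge, all earlier schemes for a nearly full memory lose a constant fraction of a page per write, for fixed $q$. Their redundancy is thus linear in $t/k$.

In this paper we show that this loss is avoidable. In Section III, we superimpose all the pages on the same cells, in such a way that a page can be removed *without a trace* by raising levels. We choose the parameters of these codes in Section IV, and prove matching lower bounds in Section V. The outcome, established in Theorems 2–5, is

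$$\rho_q(k,t)=\Theta\!\left(\frac{t^2}{k^2}\right),\qquad \rho_2(k,t)=\Big(\frac12+o(1)\Big)\frac{t^2}{k^2}.\tag{1}$$

The first estimate holds with absolute constants for all $q\geqslant2$ and $1\leqslant t\leqslant k$. The second holds as $t\to\infty$ and $t/k\to0$. For example, in a binary memory a single spare page suffices for $\Theta(\sqrt k)$ writes. The codes are deterministic and make no errors, whatever the data and the order of writes.

In Section VI, we consider a memory with many blocks, where data may be moved and coded across blocks. The figure of merit is the **erasure factor** [14], the amount of storage erased per unit of data written. Without reprogramming, this is essentially the write amplification. For garbage collection under uniformly random writes, it is asymptotic to $1/(2\varepsilon)$ [6]. Theorems 6 and 7 show that for many large blocks and long pages, the optimal erasure factor is

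$$(1+o(1))\,\frac{\chi_q}{\sqrt{24\rho}}\qquad\text{as }\rho\to0,\tag{2}$$

where $\chi_q$ is given in (4) and $\chi_2=\ln2$. Thus coding extends the lifetime of a nearly full memory by an unbounded factor, of order $\varepsilon^{-1/2}$ for fixed $q$, and no code does better.

Several of our tools are classical. Superimposing sparse codewords goes back to Kautz and Singleton [10] and Bloom [4]. We use the random-coding argument for multiple-access channels [1], and remove errors with a small family of masks, in the spirit of [2]. One lower bound uses a variant of Shearer's inequality [5]. Another adapts the sampling argument of Alon and Frankl [3].

Our results are information-theoretic. They require pages that are long compared with $k$, the codebooks are not explicit, and decoding is by exhaustive search over a block. We make no claim about the case $\ell=2$.

## II. Preliminaries

All logarithms are natural, and $h$ is the binary entropy function. Put $\mathcal A_q=\{0,\ldots,q-1\}$, $p=\ln\ell$, and $\tau=t/k$.

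A floating code consists of three maps. The ***decoding map*** $\mathcal D:\mathcal A_q^n\to\mathbb Z_\ell^k$ returns the stored pages. The ***loading map*** $\mathcal L:\mathbb Z_\ell^k\to\mathcal A_q^n$ places arbitrary data in an erased block, so that $\mathcal D(\mathcal L(\boldsymbol v))=\boldsymbol v$. This map is needed because the data do not return to zero when a block is erased. The ***encoding map*** $\mathcal E$ takes a state $\boldsymbol x$, an index $i$, and a value $v$, possibly equal to the old one. It returns either an erasure symbol or a state $\boldsymbol y\geqslant\boldsymbol x$ in which page $i$ has value $v$ and the other pages are unchanged.

**Definition.** *A floating code **guarantees $t$ writes** if, after any loading, no sequence of at most $t$ writes produces the erasure symbol. We denote by $\rho_q(k,t)$ the infimum of the redundancies of such codes, over all $n$ and $\ell$.*

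Placing $m$ copies of a code side by side replaces $(n,\ell)$ by $(mn,\ell^m)$ and preserves $k$, $t$, and $\rho$. Hence in proving lower bounds we may take $n$ arbitrarily large.

If the data are uniformly distributed, the state has entropy at least $kp$. Its divergence from the uniform law on $\mathcal A_q^n$ is then at most $\rho n$. We will use this together with the standard variational inequality

$$\mathbb E_Pf\leqslant \mathrm{KL}(P\|Q)+\ln\mathbb E_Qe^f.\tag{3}$$

Let $\phi(\beta)=-\beta\ln\beta$ and $\beta_a=1-a/q$. Define

$$\psi(a)=q\big(\phi(\beta_a)-\phi(\beta_{a+1})\big),\qquad\chi_q^2=\frac1q\sum_{a=0}^{q-1}\psi(a)^2.\tag{4}$$

The function $\psi$ sums to zero over $\mathcal A_q$, and it is increasing because $\phi$ is concave.

If $Y$ is exponential with rate $\Lambda$, the level $X=\lfloor q(1-e^{-Y})\rfloor$ satisfies $\Pr[X\geqslant a]=\beta_a^\Lambda$. In particular, $X$ is uniform when $\Lambda=1$. Writing $d_q(\Lambda)=\ln q-H(X)$, we have

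$$d_q(\Lambda)\leqslant\frac{(\Lambda-1)^2}{\Lambda},\qquad d_q(\Lambda)\sim\frac{\chi_q^2}{2}(\Lambda-1)^2\quad\text{as }\Lambda\to1.\tag{5}$$

The inequality follows by data processing, since the divergence between the two exponential laws is $\ln\Lambda+1/\Lambda-1$. The asymptotic formula follows from $q\Pr[X=a]=1-(\Lambda-1)\psi(a)+O_q((\Lambda-1)^2)$.

## III. Trace-less Floating Codes

We regard a block as storing ***records***, each with a value in $\mathbb Z_\ell$. We use the following terminology:

▶ the $k$ ***original*** records are supplied at loading;

▶ up to $t$ ***added*** records arrive later, numbered $1,\ldots,t$ in order of arrival;

▶ a record is ***live*** from its arrival until its deletion;

▶ an ***operation*** deletes some records and adds some records;

▶ a ***history*** is a sequence of operations, with the values omitted.

A write deletes one record and adds one. Fix a finite family $\mathcal H$ of histories, closed under prefixes, in each of which some original record stays live. For a given history, let $O$ and $A$ be the sets of live original and live added records.

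We first describe a single cell. The parameters are $\lambda>0$, $0<\alpha<1/t$, and a probability law on $[0,1]$. Each record $u$ supplies an independent random ***input*** $Z_u$.

The input of original record $i$ is a vector $(\xi_{i0},\ldots,\xi_{it})$ of independent exponential variables. The rate of $\xi_{i0}$ is $\lambda(1-t\alpha)/k$, and all the other rates are $\lambda\alpha/k$. The input of added record $j$ is a number $G_j$ drawn from the given law.

Define ***gates*** $g_0,\ldots,g_t$ as follows. We always have $g_0=1$. For $j\geqslant1$, we set $g_j=1$ before record $j$ is added, $g_j=G_j$ while it is live, and $g_j=0$ after it is deleted. The level of the cell is

$$X=\lfloor q(1-e^{-Y})\rfloor,\qquad Y=\min_{i\in O}\ \min_{0\leqslant j\leqslant t}\ \frac{\xi_{ij}}{g_j},\tag{6}$$

where division by zero gives $\infty$. The rule has two essential properties. No operation lowers $X$, because $O$ only shrinks and the gates only decrease. Moreover, given the history, $X$ depends on the inputs of the live records alone.

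**Example.** Let $q=2$ and $G_j\in\{0,1\}$. Say that original record $i$ *claims* a cell with tag $j$ if $\xi_{ij}<\ln2$. A cell is at level 0 exactly when a live original record claims it with a tag whose gate is open.

Suppose that three records claim the cells $\{1,2\}$, $\{2,3\}$, and $\{5\}$ of a six-cell block. The claims on cells 3 and 5 have tag 1, and the others have tag 0. We overwrite the first record by a value whose inputs close gate 1 at cell 3 and leave it open at cell 5. Later we delete this value as well. The states are

$$(000101)\to(101101)\to(101111).$$

The last state would be the same for any choice of the two deleted values. □

Put $\theta=\lambda|O|/k$. Given the gates, $Y$ is exponential with rate

$$\Lambda=\theta\Big(1-\alpha\sum_{j=1}^t(1-g_j)\Big).\tag{7}$$

To obtain a code on $n$ cells, give every record a ***codebook***, which assigns to each element of $\mathbb Z_\ell$ a word of $n$ inputs. Apply (6) in every cell. Before a value is looked up in its codebook, it is shifted by a ***mask***. The masks form a fixed list of vectors in $\mathbb Z_\ell^{k+t}$, with one coordinate per record. One mask is chosen at loading and one at each operation, and it applies to the records arriving at that step. A separate group of cells, the ***journal***, lists the operations, the page numbers of the records, and the indices of the masks. Each journal entry occupies fresh cells.

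A ***position*** is a history together with masked values for its live records. It is ***ambiguous*** if another position with the same history yields the same $n$ levels. Give independent uniform masked values to all records that have not yet arrived. The ***risk*** of a position is then the probability that some continuation of its history in $\mathcal H$, possibly the empty one, leads to an ambiguous position. The risk before loading is the average risk of the initial positions.

**Decoding map $\mathcal D$:** Read the journal. Find the masked values of the live records that produce the observed levels, and subtract their masks.

**Encoding map $\mathcal E$:** Recover the current position. Choose the first mask for which the requested operation at most doubles the risk. Append an entry to the journal, and raise the cells to the levels given by (6). The loading map chooses its mask in the same way.

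**Theorem 1.** *Let $R>0$, and suppose that every history in $\mathcal H$ satisfies*

$$\ln q-\mathbb E\,d_q(\Lambda)\geqslant(|O|+|A|)R,\tag{8}$$

$$H(X\mid Z_O)\geqslant|A|R.\tag{9}$$

*Then for every $R'<R$, all large $n$, and all $\ell\leqslant e^{nR'}$, there are codebooks and masks for which these maps are correct on every history in $\mathcal H$ and all values. The journal has $O(\log n)$ cells, where the constant does not depend on $n$ or $\ell$.*

*Proof.* Fix a history, let $L=O\cup A$, and for $T\subseteq L$ put

$$f(T)=H(X\mid Z_{L\setminus T})-|T|R.$$

We claim that $f\geqslant0$. Since the inputs are independent, adding a record $u$ to $T$ changes $f$ by $I(Z_u;X,Z_{L\setminus(T\cup\{u\})})-R$. This quantity does not increase with $T$, so $f$ is submodular. Its minimizers are therefore closed under union, and there is a largest one.

The function $f$ is invariant under permutations of $O$. It is also invariant under permutations of $A$, as one sees by permuting the tags accordingly. Thus the largest minimizer is one of $\varnothing,O,A,L$. Now $f(\varnothing)=0$, and $f(A)\geqslant0$ by (9). Also $H(X)\geqslant H(X\mid Z_A)=\ln q-\mathbb E\,d_q(\Lambda)$, so (8) gives $f(O),f(L)\geqslant0$. This proves the claim.

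Draw all codebook entries independently from the input laws. Fix a position and a nonempty $T\subseteq L$. At most $\ell^{|T|}$ positions with the same history differ from it exactly on $T$. Given the true codewords, each of these yields the same levels with probability

$$\prod_{c=1}^nP\big(X^{(c)}\mid Z^{(c)}_{L\setminus T}\big),$$

where $c$ indexes the cells. Take $R'<R''<R$. By the claim and the law of large numbers, this product is at most $e^{-n|T|R''}$ with probability tending to 1. Hence the position is ambiguous with probability tending to 0.

The number of histories and sets $T$ does not depend on $n$. We can therefore fix codebooks for which the risk before loading is below $2^{-m}$, where $m$ bounds the number of steps, loading included.

Consider a position, an operation, and values for the arriving records. Under a uniformly random mask, the expected new risk is at most the old risk. By Markov's inequality, the mask is acceptable with probability at least $1/2$. The same holds for loading. There are $e^{O(n)}$ such situations, so some list of $O(n)$ masks contains an acceptable mask for each of them.

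With this list, the risk always stays below 1. An ambiguous position has risk 1, so none is ever reached. Finally, the journal has at most $m$ entries of $O(\log n)$ cells each. ∎

## IV. Codes with Quadratic Redundancy

In this section, $\mathcal H$ consists of all histories of at most $t$ writes. Thus $|O|+|A|=k$, and Theorem 1 gives $\rho_q(k,t)\leqslant\ln q-kR$ whenever (8) and (9) hold.

We will see that (9) holds with $\alpha=O(1/k)$. Then $\Lambda$ stays within $O(\tau)$ of 1. Since entropy is stationary at the uniform law, the loss in (8) is only $O(\tau^2)$.

To check (9), put $M_j=\min_{i\in O}\xi_{ij}$. These variables are independent, exponential, and determined by $Z_O$. Their rates sum to $\theta$, and $M_j$ has rate $\theta\alpha$ for $j\geqslant1$.

**Theorem 2.** *There is an absolute constant $C$ such that $\rho_q(k,t)\leqslant Ct^2/k^2$ for all $q\geqslant2$ and $1\leqslant t\leqslant k$.*

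*Proof.* Let $K=60\cdot64\cdot3$, and suppose first that $\tau\leqslant1/(4K)$. Take $\lambda=1$, $\alpha=K/k$, and $G_j$ uniform on $[0,1]$. Then

$$1\geqslant\theta\geqslant\Lambda\geqslant1-(K+1)\tau\geqslant\tfrac12.$$

By (5), condition (8) holds with $kR=\ln q-2(K+1)^2\tau^2$, which is positive.

For $j\in A$, let $B_j$ be the event that $M_j\in[1/8,1/4]$ and all the other $M_{j'}$ exceed 2. These events are disjoint, and $\Pr(B_j)\geqslant\theta\alpha e^{-2\theta}/8\geqslant\alpha/60$.

Fix a value of $Z_O$ in $B_j$. Then $Y=M_j/G_j$ whenever this ratio is at most 2. Hence $Y$ has density $M_j/y^2\geqslant1/32$ at every $y\in[1/4,2]$. It follows that the law of $1-e^{-Y}$ dominates $1/64$ times the law of a uniform variable $\omega$ on $[1/4,3/4]$.

The entropy of $\lfloor q\omega\rfloor$ is $\ln2$ for $q=2$, and at least $\ln(q/2)$ for $q\geqslant3$. In both cases it is at least $(\ln q)/3$. By concavity of entropy,

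$$H(X\mid Z_O)\geqslant|A|\,\frac{\alpha\ln q}{K}\geqslant|A|R,$$

which is (9).

For $\tau>1/(4K)$, it suffices to show that $\rho_q(k,k)$ is bounded by an absolute constant. If $q<8K$, any code will do, such as one that appends each write to a log. Otherwise, split the levels into $4K$ bands of $\lfloor q/4K\rfloor$ levels. In each band use the code above for $\lfloor k/4K\rfloor$ writes, or uncoded storage if this number is zero. When a band is exhausted, serve the next write by loading the next band. This guarantees at least $k$ writes, at an additional cost of at most $\ln(8K)$ nats per cell. ∎

For sharp constants we use two-valued gates: $G_j=0$ with probability $\eta$, and $G_j=1$ otherwise. Let $y_q=\ln(q/(q-1))$, so that $X=0$ exactly when $Y<y_q$. For $j\in A$, the event that $M_j$ is the only one of $M_0,\ldots,M_t$ below $y_q$ has probability $(e^{\theta\alpha y_q}-1)e^{-\theta y_q}$. On this event $X$ determines $G_j$. These events are disjoint, so

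$$H(X\mid Z_O)\geqslant|A|\,\theta\alpha y_q\,e^{-\theta y_q}\,h(\eta).\tag{10}$$

**Theorem 3.** *As $t\to\infty$ and $t/k\to0$, we have $\rho_2(k,t)\leqslant(\frac12+o(1))\,t^2/k^2$.*

*Proof.* Fix $\gamma>0$. Take $\eta=1/2$, $\alpha=2(1+\gamma)/(k\ln2)$, and $\lambda=1+\alpha t/2$. Since $\theta\to1$, the right side of (10) is eventually at least $|A|(\ln2)/k$. Thus (9) holds for every $R\leqslant(\ln 2)/k$.

Suppose that $a$ added records are live and $d$ have been deleted. Then exactly $a$ original records have been deleted, and $a+d\leqslant t$. By (7),

$$\mathbb E\Lambda=\lambda\,(1-a/k)\big(1-\alpha(a/2+d)\big).$$

As $1/k\leqslant\alpha/2$, this lies between $\lambda(1-\alpha t)$ and $\lambda$. Hence $|\mathbb E\Lambda-1|\leqslant(1+\gamma+o(1))\tau/\ln2$. The variance of $\Lambda$ is $O(\alpha^2t)=o(\tau^2)$. Since $\chi_2=\ln2$, formula (5) gives

$$\mathbb E\,d_2(\Lambda)\leqslant\tfrac12(1+\gamma+o(1))^2\tau^2,$$

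uniformly over the histories. Choose $R$ accordingly in (8), and let $\gamma\to0$. ∎

## V. Matching Lower Bounds

A nearly full memory has no room to remember overwritten values. We now show that forgetting them forces the levels to drift upward at a definite speed. The statement is general enough to be used again in Section VI.

A ***uniform write*** gives a uniformly chosen page a uniformly chosen value, independently of the past. Let $\boldsymbol X$ be a state holding uniformly distributed data $\boldsymbol V$. After $t$ uniform writes, let the state be $\boldsymbol X'$ and the data $\boldsymbol V'$. Let $D$ be the set of pages written, and put $\pi=\Pr[i\in D]=1-(1-1/k)^t$. The indicators of the events $i\in D$ are negatively associated [7]. In particular,

$$\mathbb E\prod_{i\in D}z_i\leqslant\prod_{i=1}^k(1-\pi+\pi z_i)\qquad\text{for all }z_i\in[0,1].\tag{11}$$

Let $W$ be a random set of cells on which $\boldsymbol X'\geqslant\boldsymbol X$. It may depend on the data and the writes, but we assume that it takes at most $e^\nu$ values. Put

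$$\bar\rho=\rho+\frac{k+(p+1)\nu}{n}.$$

Fix $a\in\{1,\ldots,q-1\}$ and write $\beta=\beta_a$. Call a cell ***high*** if its level is at least $a$. Let $U$ and $U'$ count the high cells of $W$ in $\boldsymbol X$ and $\boldsymbol X'$.

**Lemma.** *Both $\mathbb EU$ and $\mathbb EU'$ are within $n\sqrt{\bar\rho}$ of $\beta\,\mathbb E|W|$. Moreover, for every $\sigma\in(0,1)$,*

$$\mathbb E(U'-U)\geqslant\pi\phi(\beta)\,\mathbb E|W|-n\Big(\pi\sigma+\frac{\pi\sqrt{\bar\rho}}{\beta}+\frac{3\bar\rho}{\sigma^2}\Big).\tag{12}$$

*Proof.* The pair $(\boldsymbol X,W)$ has divergence at most $\bar\rho n$ from the law under which its two components are independent and uniform. Under that law, Hoeffding's lemma gives $\ln\mathbb Ee^{z(U-\beta|W|)}\leqslant z^2n/8$ for all real $z$. Optimizing $z$ in (3) proves the first assertion for $U$. The same argument applies to $U'$.

For (12), form a set $S$ by choosing each cell of $W$ that is high in $\boldsymbol X$ independently with probability $\sigma$. Let $J=(W,S)$. We will show that $J$ must lose information about the data, and that it can do so only if more cells become high.

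*Step 1: information about the cells.* For a state $\boldsymbol y$, let $P(S\mid\boldsymbol y,W)$ be the probability of obtaining $S$ by the same sampling from $\boldsymbol y$. Its average over all $\boldsymbol y$, denoted $Q(S\mid W)$, is the law that selects each cell of $W$ independently with probability $\sigma\beta$. Put

$$\Gamma(\boldsymbol y)=\ln\frac{P(S\mid\boldsymbol y,W)}{Q(S\mid W)}.$$

Then

$$H(\boldsymbol X'\mid J)\leqslant n\ln q-\mathbb E\Gamma(\boldsymbol X'),\qquad I(\boldsymbol V;J)\leqslant I(\boldsymbol X;J)\leqslant\mathbb E\Gamma(\boldsymbol X)+\nu.\tag{13}$$

The first bound is Gibbs' inequality, since $q^{-n}e^{\Gamma(\boldsymbol y)}$ is a probability law on states for each $J$. For the second, compare the law of $J$ given $\boldsymbol X$ with the law in which $W$ is uniform and $S$ follows $Q$.

The cells of $S$ are still high in $\boldsymbol X'$, so

$$\Gamma(\boldsymbol X)-\Gamma(\boldsymbol X')=(U'-U)\ln\frac1{1-\sigma}\leqslant\frac{\sigma(U'-U)}{1-\sigma}.\tag{14}$$

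Given $(\boldsymbol X,W)$, the mean of $\Gamma(\boldsymbol X)$ is a sum of Bernoulli divergences. By $x\ln(x/y)\geqslant x-y$, each high cell of $W$ contributes at least $\sigma(\ln(1/\beta)-1+\beta)$, and each other cell of $W$ at least $\sigma\beta$. Using the first assertion and $|\ln(1/\beta)-1|\leqslant1/\beta$, we get

$$\mathbb E\Gamma(\boldsymbol X)\geqslant\sigma\big(\phi(\beta)\,\mathbb E|W|-n\sqrt{\bar\rho}/\beta\big).\tag{15}$$

*Step 2: information about the pages.* Let $\iota_i=p+\ln P(V_i\mid V_{<i},J)$. Then $\iota_i\leqslant p$ and $\mathbb E\sum_i\iota_i=I(\boldsymbol V;J)$. The negative part of $\iota_i$ has mean at most $\mathbb Ee^{-\iota_i}\leqslant1$.

The writes are independent of $\boldsymbol X$, and $S$ is independent of them given $(\boldsymbol X,W)$. Hence

$$I(D;\boldsymbol V,J)\leqslant\nu,\qquad H(\boldsymbol V'_D\mid\boldsymbol V,J,D)\geqslant p\,\mathbb E|D|-\nu.$$

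For the pages that were not written, the chain rule and further conditioning give

$$H(\boldsymbol V_{D^c}\mid J,D)\geqslant\mathbb E\sum_{i\notin D}-\ln P(V_i\mid V_{<i},J,D)\geqslant\mathbb E\sum_{i\notin D}(p-\iota_i)-\nu.$$

To see the last inequality, note that the two expected sums differ by a sum of conditional divergences, the $i$-th being restricted to the event $i\notin D$. Without these restrictions, the divergences add up to $I(\boldsymbol V;D\mid J)\leqslant\nu$. Combining the written and unwritten pages,

$$H(\boldsymbol V'\mid J,D)\geqslant kp-I(\boldsymbol V;J)+\mathbb E\sum_{i\in D}\iota_i-2\nu.\tag{16}$$

Let $\iota_i^+=\max\{\iota_i,0\}$ and

$$f=\frac{\sigma}{p}\Big((1-\sigma)\pi\sum_{i=1}^k\iota_i^+-\sum_{i\in D}\iota_i^+\Big).$$

If $D$ were independent of $(\boldsymbol V,J)$, we would have $\mathbb Ee^f\leqslant1$. This follows from (11) and the bound $1-e^{-\sigma z}\geqslant\sigma(1-\sigma)z$ on $[0,1]$. Thus (3) gives $\mathbb Ef\leqslant\nu$ under the true law, and so

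$$\mathbb E\sum_{i\in D}\iota_i\geqslant(1-\sigma)\pi I(\boldsymbol V;J)-p\nu/\sigma-k.\tag{17}$$

*Step 3: comparison.* Since $\boldsymbol X'$ determines $\boldsymbol V'$, we have $H(\boldsymbol V'\mid J,D)\leqslant H(\boldsymbol X'\mid J)$. Substituting (13), (16), and (17) yields

$$\mathbb E\Gamma(\boldsymbol X)-\mathbb E\Gamma(\boldsymbol X')\geqslant(1-\sigma)\pi\,\mathbb E\Gamma(\boldsymbol X)-3\bar\rho n/\sigma.$$

Now (12) follows from (14) and (15), because $(1-\sigma)^2\geqslant1-2\sigma$ and $2\phi(\beta)\leqslant1$. ∎

**Theorem 4.** *For all $q\geqslant2$ and $1\leqslant t\leqslant k$, we have $\rho_q(k,t)\geqslant\big(t/(200k)\big)^2$.*

*Proof.* Let $W$ consist of all cells, so that $\nu=0$. Take $a=\lceil q/2\rceil$ and $\sigma=1/9$. Then $1/3\leqslant\beta\leqslant1/2$ and $\phi(\beta)\geqslant1/3$. If $\sqrt{\bar\rho}\leqslant1/27$, the lemma gives

$$\pi/9\leqslant2\sqrt{\bar\rho}+243\bar\rho\leqslant11\sqrt{\bar\rho}.$$

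Since $\pi\geqslant\tau/2$, we get $\sqrt{\bar\rho}\geqslant\tau/200$. This conclusion is also true if $\sqrt{\bar\rho}>1/27$. Taking many copies of the code side by side makes $\bar\rho$ tend to $\rho$. ∎

For binary cells, uniform writes are not the worst case. A faster drift is forced by rewriting a small set of pages repeatedly.

**Theorem 5.** *As $t\to\infty$ and $t/k\to0$, we have $\rho_2(k,t)\geqslant(\frac12-o(1))\,t^2/k^2$.*

*Proof.* We may assume that the code has $\rho\leqslant\tau^2$. Put $m=\lceil t\sqrt\tau\rceil$, $r=\lfloor t/m\rfloor$, and $s=\lceil\tau^{-1/4}\rceil$. Then $r\leqslant\tau^{-1/2}$ and $(r-1)m\sim t$.

Load uniform data, and make $r$ passes over the first $m$ pages, writing fresh uniform values. Let $\boldsymbol V^*$ denote the other pages, and let $X_j$ be the set of cells at level 1 after $j$ passes. Subadditivity of entropy and Pinsker's inequality place $\mathbb E|X_j|$ within $n\sqrt{\rho/2}$ of $n/2$. Therefore

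$$\Delta:=\mathbb E|X_r|-\mathbb E|X_0|\leqslant n\sqrt{2\rho}.\tag{18}$$

It remains to show that $\Delta\geqslant(1-o(1))\tau n$.

Decodability gives $mp\leqslant H(X_j\mid\boldsymbol V^*)\leqslant mp+\rho n$ and $H(X_{j+1}\mid X_j,\boldsymbol V^*)\geqslant mp$. Hence

$$I(X_j;X_{j+1}\mid\boldsymbol V^*)\leqslant\rho n.$$

For each $0\leqslant j<r$, draw $s$ samples from the law of $X_j$ given $(X_{j+1},\boldsymbol V^*)$, using fresh randomness for each. Let $C_j$ be their union, so that $C_j\subseteq X_{j+1}$. Given $\boldsymbol V^*$, each sample carries at most $\rho n$ nats of information about $(X_0,\ldots,X_r)$. The samples are independent given this sequence. It follows that, for $1\leqslant j<r$,

$$H(X_j\mid C_{j-1},C_j)\geqslant mp-2s\rho n.\tag{19}$$

Let $e_j=\mathbb E|X_j\setminus C_j|$. Suppose that, given $(X_{j+1},\boldsymbol V^*)$, a cell of $X_{j+1}$ belongs to $X_j$ with probability $z$. It then belongs to $X_j\setminus C_j$ with probability $z(1-z)^s\leqslant(1-z)/s$. Thus $e_j\leqslant\mathbb E|X_{j+1}\setminus X_j|/s$, and $\sum_je_j\leqslant\Delta/s$.

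Since $C_{j-1}\subseteq X_j$, the set $X_j$ is determined by $C_{j-1}$, by its intersection with $C_j\setminus C_{j-1}$, and by $X_j\setminus C_j$. Also $|C_j\setminus C_{j-1}|\leqslant|C_j|-|C_{j-1}|+|X_j\setminus C_j|$. Therefore

$$H(X_j\mid C_{j-1},C_j)\leqslant\big(\mathbb E|C_j|-\mathbb E|C_{j-1}|+e_j\big)\ln2+n\,h(e_j/n).$$

We sum this over $1\leqslant j<r$ and compare with (19). The first terms telescope, with $\mathbb E|C_0|\geqslant\mathbb E|X_0|$ and $C_{r-1}\subseteq X_r$. For the last terms, we use $\Delta\leqslant2\tau n$ and the concave increasing bound $h(z)\leqslant z\ln(e/z)$. This gives

$$(r-1)(mp-2s\rho n)\leqslant\Big(1+\frac1s\Big)\Delta\ln2+\frac{2\tau n}{s}\ln\frac{ers}{2\tau}.$$

The last term is $o(\tau n)$, and so is $rs\rho n$. Finally, $(r-1)mp\sim\tau n\ln2$. Hence $\Delta\geqslant(1-o(1))\tau n$, and (18) completes the proof. ∎

## VI. Memories with Many Blocks

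Now let the $n$ cells form $N$ blocks of equal size, which together store $k$ pages. A ***scheme*** consists of maps as in Section II, except that the encoding map may lower levels and never fails. At each write, every block in which some level goes down counts as one erasure. We load uniform data, apply uniform writes, and define the erasure factor by

$$\mathsf{EF}=\frac kN\,\limsup_{T\to\infty}\frac{\mathbb E[\text{erasures in the first }T\text{ writes}]}{T}.$$

Using the code of Theorem 2 separately in each block already gives $\mathsf{EF}=O(\rho^{-1/2})$ for large blocks and long pages. That bound holds for *every* sequence of writes. To reach the constant in (2), we stagger the erasures and let each block hold the most pages in the middle of its life, when its levels are closest to uniform.

Fix $q$ and $\gamma\in(0,1)$. We take $x>0$ small and $N$ large in terms of these, then $k$ large, and finally $\ell$ large. In the construction, implied constants depend only on $q$. Put $\kappa=k/N$ and, for $0\leqslant a<N$,

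$$\rho_a=\frac{\chi_q^2x^2}{2}\Big(\Big(\frac12-\frac aN\Big)^2+\gamma\Big),\qquad R=\frac1{k+N}\sum_{a=0}^{N-1}(\ln q-\rho_a).$$

The numbers $(\ln q-\rho_a)/R$ sum to $k+N$. We can therefore choose integer ***quotas*** $k_a\leqslant(\ln q-\rho_a)/R$ that sum to $k$. They satisfy $k_a=\kappa(1+O(x^2))$ and $\sum_a|k_{a+1}-k_a|=O(x^2\kappa)$.

Time is divided into rounds of $\lfloor x\kappa\rfloor$ writes. During a round, the blocks have distinct ***ages*** $0,\ldots,N-1$, and the block of age $a$ holds $k_a$ pages. A write is served within the block that holds the page.

**Transition procedure $\mathcal T$:** At the end of a round, increase all ages by one modulo $N$. Move pages from the blocks above their new quotas to the blocks below them. Erase and load the block whose age is now 0. Every other block treats its moves as one operation.

A block loaded at age $a_0$ uses the code of Section III with $k_{a_0}$ original records, two-valued gates, and

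$$t=\lceil2x\kappa\rceil,\qquad\eta=\sqrt x,\qquad\alpha=\frac{K_q}{\kappa\,h(\eta)},\qquad\lambda=1+x\Big(\frac12-\frac{a_0}N\Big).$$

Here $K_q$ is a sufficiently large constant. At the start, all blocks are loaded, each at its own age. The histories and journals also record the ages.

Call the history of a block ***regular*** if it satisfies the following at every age $a$, for a suitably large constant $C_q$:

▶ at most $t$ records have been added;

▶ at most $C_qx^2\kappa$ added records have been deleted;

▶ the number of deleted original records is within $C_q\,x\kappa(x+1/N)$ of $x\kappa(a-a_0)/N$.

If some history is about to become irregular, we erase all blocks and start afresh.

**Theorem 6.** *Fix $q$ and $\gamma\in(0,1)$. For all sufficiently small $\rho$, and all sufficiently large $N$, $k$, and $\ell$, chosen in this order, there is a scheme with redundancy at most $\rho$ and*

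$$\mathsf{EF}\leqslant(1+7\gamma)\frac{\chi_q}{\sqrt{24\rho}}.$$

*Proof.* Define $x$ by $24\rho=\chi_q^2x^2(1+13\gamma)$. We apply Theorem 1 to the regular histories. At age $a$ we have

$$\theta=1+x\Big(\frac12-\frac aN\Big)+O\Big(x^2+\frac xN\Big),$$

$$\mathbb E\,\alpha\sum_j(1-g_j)\leqslant\alpha(t\eta+C_qx^2\kappa)=O\Big(\frac{x}{\ln(1/x)}\Big).$$

Also $\alpha t=O(\sqrt x)$, so $\Lambda$ is always close to 1. Its variance is $O(\alpha^2t)$, which tends to 0 as $k\to\infty$. By (5) and (7), we obtain $\mathbb E\,d_q(\Lambda)\leqslant\rho_a$. The choice of quotas now gives (8). Since $R\leqslant(\ln q)/\kappa$, condition (9) follows from (10) when $K_q$ is large enough.

Thus, as $\ell$ and $k$ grow, the redundancy can be brought arbitrarily close to

$$\frac1N\sum_a\rho_a=\frac{\chi_q^2x^2}{24}\Big(1+12\gamma+\frac2{N^2}\Big)<\rho.$$

It remains to count erasures. A write hits a given block with probability $(1+O(x^2))/N$. It hits one of that block's added records with probability at most $t/k=O(x/N)$. A block lives for at most $xk$ writes, during which $O(x^2\kappa)$ pages are moved into or out of it.

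By the law of large numbers, all histories therefore stay regular for any fixed number of rounds after a start, with probability tending to 1 as $k\to\infty$. Hence the long-run number of restarts per round tends to 0. Apart from restarts, there is one erasure per round. The erasure factor is thus at most $1/x+o(1)$, where $1/x=\sqrt{1+13\gamma}\,\chi_q/\sqrt{24\rho}$. ∎

The converse allows arbitrary coding across blocks. It assumes only that there are many pages per block and many cells per page.

**Theorem 7.** *Fix $q$. Every scheme with redundancy at most $\rho$, and with $k/N\geqslant1/\rho$ and $n/k\geqslant1/\rho$, satisfies*

$$\mathsf{EF}\geqslant(1-o(1))\frac{\chi_q}{\sqrt{24\rho}}\qquad\text{as }\rho\to0.$$

*Proof.* Fix $\gamma\in(0,1)$ and put $m_0=\lceil\gamma^{-2}\rceil$. Implied constants may now depend on $q$ and $\gamma$. Divide time into rounds of $t=\lceil\gamma k\sqrt\rho\rceil$ writes, so that $\pi\sim t/k\sim\gamma\sqrt\rho$. Let $\Psi_B$ be the average of $\psi$ over the levels in block $B$. We show that $\Psi_B$ must rise steadily between erasures, and yet must stay near zero.

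Suppose that a round changes $\Psi_B$ to $\Psi'_B$ without erasing $B$. Define the ***shortfall*** of $B$ in that round as $\max\{0,\pi\chi_q^2-(\Psi'_B-\Psi_B)\}$. Erased blocks have shortfall zero. Let $W$ be the union of the blocks with positive shortfall. Then $\nu=N\ln2$ is admissible in the lemma, and our assumptions give $\bar\rho=O(\rho)$.

Apply (12) with $\sigma=\rho^{1/6}$, multiply by $\psi(a)-\psi(a-1)\geqslant0$, and sum over $a$. Summation by parts gives

$$\sum_{a=1}^{q-1}\big(\psi(a)-\psi(a-1)\big)\phi(\beta_a)=\chi_q^2.$$

We conclude that in every round the expected shortfall, averaged over the blocks, is $O(\rho^{2/3})$.

Observe the memory at the ends of $T$ consecutive rounds. For each block, cut these instants into maximal runs with no intervening erasure. Cut the runs further, into as few pieces as possible, so that each has length at most $m_0$. The total number $M$ of runs satisfies

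$$\limsup_{T\to\infty}\frac{\mathbb EM}{NT}\leqslant\frac tk\,\mathsf{EF}+\frac1{m_0}.\tag{20}$$

Give the $j$-th instant of a run of length $m$ the coefficient $c_j=\pi(j-(m+1)/2)$. If $\Psi_1,\ldots,\Psi_m$ are the values of $\Psi_B$ along the run, then

$$\sum_jc_j\Psi_j=\sum_{j<m}\frac{\pi j(m-j)}2(\Psi_{j+1}-\Psi_j).$$

If every increment were $\pi\chi_q^2$, this would equal $\chi_q^2\sum_jc_j^2=\chi_q^2\pi^2(m^3-m)/12$. Therefore

$$\sum_j\Big(c_j\Psi_j-\frac{\chi_q^2c_j^2}2\Big)\geqslant\frac{\chi_q^2\pi^2}{24}(m^3-m)-\pi m_0^2\cdot(\text{total shortfall in the run}).\tag{21}$$

On the other hand, fix an instant, and let $c_B$ be the coefficient of block $B$ at that instant. Each $c_B$ is $O(\sqrt\rho)$ and takes fewer than $2m_0$ values. The state and the coefficients together have divergence at most $\rho n+N\ln(2m_0)$ from the law under which they are independent and uniform. For a uniform level $X$, put

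$$\mu(c)=\ln\mathbb Ee^{c\psi(X)}=\tfrac12\chi_q^2c^2+O(|c|^3).$$

Apply (3) to $f=(n/N)\sum_B(c_B\Psi_B-\mu(c_B))$, which has $\mathbb Ee^f=1$ under the uniform law. Since $N/n\leqslant\rho^2$, we get

$$\mathbb E\,\frac1N\sum_B\Big(c_B\Psi_B-\frac{\chi_q^2c_B^2}2\Big)\leqslant(1+o(1))\rho.\tag{22}$$

Now sum (21) over all runs, take expectations, divide by $NT$, and compare with (22). The shortfalls contribute $O(\pi\rho^{2/3})=o(\rho)$. The run lengths sum to $NT$, so convexity gives $\mathbb E\sum m^3\geqslant(NT)^3/(\mathbb EM)^2$. Hence, uniformly in $T$,

$$\frac{\chi_q^2\gamma^2}{24}\left(\Big(\frac{NT}{\mathbb EM}\Big)^2-1\right)\leqslant1+o(1).$$

Together with (20), this yields

$$\sqrt\rho\;\mathsf{EF}\geqslant\frac{\chi_q}{\sqrt{24+\chi_q^2\gamma^2}}-\gamma-o(1).$$

Since $\gamma$ is arbitrary, the theorem follows. ∎

**Remark.** With all other parameters fixed, side-by-side copies of one code can be encoded and decoded in time linear in the page length. The constant is very large, however. We do not know whether (2) can be attained with complexity polynomial in $1/\rho$ and the block size.
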